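\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\hl}{\hat{\lambda}_n}
\newcommand{\hL}{\widehat{L}_n}
\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[A short proof of the rate of pileup correction]{A short proof of the rate of convergence for photon energy estimation under pileup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In gamma spectrometry, the pulses produced by successive photons may overlap, so that only the duration and total energy of each cluster of pulses are measured. Moulines, Roueff, Souloumiac and Trigano built from such data an estimator of the energy density of a single photon. They proved that its $L^2$ error is of order $n^{-\beta/(1+2\beta)}$ when the density has Sobolev smoothness $\beta$ and the pulses have bounded duration. We give a short, self-contained proof of this theorem, for the same estimator and with the same tail bound. Both the target and the estimator are read off the convolution series that solves a renewal equation. The error is then bounded by that of two sample means, and their variances suffice to conclude. The proof needs no covering argument, no exponential inequality and no moment condition on the energy.
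\end{abstract}

\maketitle

\noindent\textit{Keywords:} marked Poisson processes; nonparametric density estimation; pileup; renewal equation

\section{Introduction}
\label{sec:intro}

A photon absorbed by a semiconductor detector produces a brief pulse of current, whose area measures its energy. If a second photon arrives before this pulse has ended, the two are recorded as one event, carrying the sum of the two energies. This effect, called \emph{pileup}, deforms the measured spectrum of an active source. The statistical problem is to recover the energy distribution of a single photon.

In the usual model, the $k$-th photon arrives at a point $T_k$ of a Poisson process, and its pulse has duration $X_k$ and energy $Y_k$. The connected components of $\bigcup_k[T_k,T_k+X_k)$ are the \emph{busy periods}. Each is preceded by an \emph{idle period}, with which it forms a \emph{cycle}. For each of $n$ cycles, one observes the lengths of the two periods and the total energy received. From these one estimates the density $m$ of $Y_k$, with no assumption on the dependence between $X_k$ and $Y_k$.

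Without the energies, this is the M/G/$\infty$ queue, whose busy period law is classical \citep{takacs:1962}. Estimation of the service time law from busy periods was studied by \citet{bingham:pitts:1999} and \citet{hall:park:2004}; for other observation schemes, see \citet{goldenshluger:2016,goldenshluger:2018}. Extending the method of Hall and Park, \citet{mrst:2007} defined an estimator of $m$ through a ratio of Laplace inversion integrals. Their main result (Theorem~4.1; we use the numbering of the arXiv version) is that it converges at the rate which is standard for directly observed energies. A fast recursive algorithm for the same problem was later proposed by \citet{trigano:2015}. We know of no proof of the rate other than the original one.

That proof takes place in the Laplace domain. It derives an inversion formula from two evaluations of a bivariate transform, and then bounds the perturbation of each inversion integral in the intensity and in the law of the data. To keep the denominator away from zero, it applies Hoeffding's inequality on a net in two frequency variables. This uniform bound loses a logarithm, so the rate requires a separate mean square computation.

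The proof given here rests on two observations. First, in the time domain, the numerator of the estimator is the endpoint value of a convolution series, and the denominator is one plus the integral of the same series. The series converges like an exponential series, and one telescoping identity replaces all the perturbation bounds. Second, the mean square bound which gives the rate also controls the denominator, because an equicontinuous family of functions that is small in $L^2$ is uniformly small.

Several ingredients are borrowed. From \citet{mrst:2007} we keep the idea of computing an expectation over idle times both by a Poisson and by a renewal argument, the geometric expansion of the inversion integrand, and the final use of Markov's inequality on an event of high probability. Studying a renewal series as a smooth functional of the empirical law is the approach of \citet{grubel:pitts:1993}, and of \citet{bingham:pitts:1999} for the queue. The second observation is the principle behind the lemma of \citet{barbalat:1959}. For empirical characteristic functions, uniform consistency on growing intervals without moment conditions is due to \citet{csorgo:totik:1983}. No result of these papers is assumed below.

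Section~\ref{sec:hyp} sets up the model. Section~\ref{sec:inv} expresses the target and the estimator through the convolution series. The theorem is stated in Section~\ref{sec:main}, and the two bounds from which it follows in Section~\ref{sec:error}. Section~\ref{sec:disc} comments on the argument, and the appendices contain the remaining proofs.

\section{Notations and main assumptions}
\label{sec:hyp}

We fix $x>0$ and work under the following assumptions.
\begin{enumerate}
\item[(H1)] The times $T_1<T_2<\cdots$ form a Poisson process on $(0,\infty)$ with constant intensity $\lambda>0$.
\item[(H2)] The pairs $(X_k,Y_k)$ are independent copies of a pair $(X,Y)$ with values in $(0,x]\times(0,\infty)$, and are independent of the arrival times.
\item[(H3)] The law of $Y$ has a density $m$.
\end{enumerate}
Let $Z_k$ be the length of the $k$-th idle period, $X'_k$ the length of the $k$-th busy period, and $Y'_k$ the sum of the energies of the photons arriving in it. These are finite a.s., since any gap longer than $x$ between two arrivals ends a busy period.

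The variable $Z_1=T_1$ is exponential with rate $\lambda$. It is independent of $(X'_1,Y'_1)$, which is a function of $(T_k-T_1,X_k,Y_k)_{k\geq1}$. The end $Z_1+X'_1$ of the first cycle is a stopping time, after which the marked Poisson process starts afresh by the strong Markov property. The triples $(Z_k,X'_k,Y'_k)$ are therefore independent copies of a triple $(Z,X',Y')$.

We write $f^*(\nu)=\int f(y)\rme^{-\rmi\nu y}\,dy$ for the Fourier transform. For functions on $[0,\infty)$, we write $f_1\star f_2(t)=\int_0^tf_1(u)f_2(t-u)\,du$, which is continuous when $f_1$ and $f_2$ are locally bounded. If $|f_j(t)|\leq b\,\rme^{bt}$ for all $j$ and $t$, then, by induction on $k$,
\begin{equation}\label{eq:conv}
|f_1\star\cdots\star f_k(t)|\leq b\,\rme^{bt}\,\frac{(bt)^{k-1}}{(k-1)!}\;.
\end{equation}
Hence, if $|f(t)|\leq b\,\rme^{bt}$, the series
\[
\Res f\eqdef f+f\star f+f\star f\star f+\cdots=\sum_{k\geq1}f^{\star k}
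\]
converges locally uniformly, and $\Res f-f$ is continuous.

\section{Inversion formula and estimation}
\label{sec:inv}

For $\nu\in\rset$ and $t\geq0$, we attach to the law of a single pulse the functions
\[
\varphi_\nu(t)\eqdef\E\bigl[\rme^{-\rmi\nu Y}\ind(X\leq t)\bigr]\;,\qquad
a_\nu(t)\eqdef\exp\Bigl(\lambda\int_0^t\varphi_\nu(u)\,du\Bigr)\;,
\]
and to the law of a busy period the function
\[
g_\nu(t)\eqdef\lambda\,\E\bigl[\rme^{\lambda X'-\rmi\nu Y'}\ind(X'\leq t)\bigr]\;,
\]
which satisfies $|g_\nu(t)|\leq\lambda\rme^{\lambda t}$. They are linked by the following time domain form of Theorem~3.1 of \citet{mrst:2007}.

\begin{theo}\label{theo:inv}
Under \textup{(H1)--(H2)}, for all $\nu\in\rset$ and $t\geq0$,
\begin{equation}\label{eq:inv}
1+\int_0^t\Res g_\nu(u)\,du=a_\nu(t)\qquad\text{and}\qquad
\Res g_\nu(t)=\lambda\,\varphi_\nu(t)\,a_\nu(t)\;.
\end{equation}
\end{theo}
\begin{proof}
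See Appendix~\ref{app:inv}.
\end{proof}

Since $\varphi_\nu(x)=m^*(\nu)$ and $|\varphi_\nu|\leq1$, we obtain
\begin{equation}\label{eq:target}
m^*(\nu)=\frac{\Res g_\nu(x)}{\lambda\,a_\nu(x)}\;,\qquad |a_\nu(x)|\geq\rme^{-\lambda x}\;.
\end{equation}

We now recall the estimator of \citet{mrst:2007}. Fix $c>0$ and set
\[
\hl\eqdef\Bigl(\frac1n\sum_{k=1}^nZ_k\Bigr)^{-1}\;,\qquad
\hL=\hL(\omega,\nu)\eqdef\frac1n\sum_{k=1}^n\rme^{-(c+\rmi\omega)X'_k-\rmi\nu Y'_k}\;.
\]
With the shorthand $z=\hl+c+\rmi\omega$, let
\begin{align}
\widehat a_n(\nu)&\eqdef1+\frac{\hl}{2\pi}\int_{\rset}\frac{\hL\,\rme^{zx}}{z\,(z-\hl\hL)}\,d\omega\;,\label{eq:ahat}\\
\widehat I_{1,n}(\nu)&\eqdef\frac1n\sum_{k=1}^n\rme^{\hl X'_k-\rmi\nu Y'_k}\,\ind(X'_k\leq x)\;,\nonumber\\
\widehat I_{2,n}(\nu)&\eqdef\frac{\hl}{2\pi}\int_{\rset}\frac{\hL^2\,\rme^{zx}}{z\,(z-\hl\hL)}\,d\omega\;.\label{eq:I2}
\end{align}
For a kernel $K$ and a bandwidth $h>0$, the estimator is
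\begin{equation}\label{eq:mhat}
\widehat m_{x,h,n}(y)\eqdef\frac1{2\pi}\int_{\rset}\widehat\psi_n(\nu)\,K^*(h\nu)\,\rme^{\rmi\nu y}\,d\nu\;,
\qquad
\widehat\psi_n\eqdef\frac{\widehat I_{1,n}+\widehat I_{2,n}}{\widehat a_n}\;.
\end{equation}
If this integral does not exist, we count the estimation error as infinite.

\begin{rema}
Formula~\eqref{eq:ahat} is the plug-in estimator that \citet{mrst:2007} describe and analyse. The display defining it in the arXiv version has two misprints: a misplaced factor $\hl$, and the unknown $\lambda$ in the exponent.
\end{rema}

The next result shows that $\widehat\psi_n$ is exactly the ratio in~\eqref{eq:target}, with $\lambda$ replaced by $\hl$ and $g_\nu$ by
\[
\widehat g_{n,\nu}(t)\eqdef\frac{\hl}{n}\sum_{k=1}^n\rme^{\hl X'_k-\rmi\nu Y'_k}\,\ind(X'_k\leq t)\;.
\]

\begin{propo}\label{prop:series}
For all $\nu\in\rset$,
\[
\widehat a_n(\nu)=1+\int_0^x\Res\widehat g_{n,\nu}(u)\,du\qquad\text{and}\qquad
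\hl\,(\widehat I_{1,n}+\widehat I_{2,n})(\nu)=\Res\widehat g_{n,\nu}(x)\;.
\]
\end{propo}
\begin{proof}
Multiply the functions $1$ and $\widehat g_{n,\nu}$ by $\rme^{-(\hl+c)t}$ and extend them by zero to $t<0$. The resulting functions are bounded and integrable. Their Fourier transforms at $\omega$ are $1/z$ and $q\eqdef\hl\hL/z$, and
\[
|q|\leq\hl/|z|\leq\hl/(\hl+c)<1\;.
\]
A convolution of two or more of them is continuous and integrable, and its transform is $O(|z|^{-2})$. Fourier inversion thus holds at every point. At the point $x$ it reads
\[
\int_0^x\widehat g_{n,\nu}^{\star k}(u)\,du=\frac1{2\pi}\int_{\rset}\frac{q^k}{z}\,\rme^{zx}\,d\omega\quad(k\geq1)\;,\qquad
\widehat g_{n,\nu}^{\star k}(x)=\frac1{2\pi}\int_{\rset}q^k\,\rme^{zx}\,d\omega\quad(k\geq2)\;.
\]
The bound on $q$ allows us to sum over $k$ under the integral signs. By~\eqref{eq:ahat} and~\eqref{eq:I2}, the two sums are $\widehat a_n(\nu)-1$ and $\hl\widehat I_{2,n}(\nu)$. The remaining term is $\widehat g_{n,\nu}(x)=\hl\widehat I_{1,n}(\nu)$.
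\end{proof}

\section{Main result}
\label{sec:main}

For $\beta>0$, smoothness is measured by the Sobolev norm
\[
\|f\|_{\mathcal W(\beta)}^2\eqdef\int_{\rset}(1+|\nu|)^{2\beta}\,|f^*(\nu)|^2\,d\nu\;,
\]
and the kernel is subject to the following condition.
\begin{enumerate}
\item[(H4)] There are $\rho>0$, $C_K>0$ and $l\geq\beta$ such that $K^*$ vanishes outside $[-\rho,\rho]$ and $|1-K^*(\nu)|\leq C_K\,|\nu|^l/(1+|\nu|)^l$ for all $\nu\in\rset$.
\end{enumerate}

\begin{theo}\label{theo:main}
Assume \textup{(H1)--(H4)} and $\|m\|_{\mathcal W(\beta)}\leq C$, and let $h_n=n^{-1/(1+2\beta)}$. There is a constant $C'$, determined by $\rho$, $C_K$, $\lambda$, $x$ and $C$, such that, for every $M>0$,
\[
\limsup_{n\to\infty}\PP\bigl(n^{\beta/(1+2\beta)}\,\|\widehat m_{x,h_n,n}-m\|_2\geq M\bigr)\leq C'M^{-2}\;.
\]
\end{theo}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rema}
This is Theorem~4.1 of \citet{mrst:2007}, without their assumption $\E[Y]<\infty$. Their condition $X\leq x$ a.s.\ is part of (H2). The law of $X$ may have atoms, including one at $x$.
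\end{rema}

\begin{rema}
The original statement allows $C'$ to depend on $c$. By Proposition~\ref{prop:series}, the estimator itself does not depend on $c$, as its authors note when discussing their simulations.
\end{rema}

\section{Decomposition of the error}
\label{sec:error}

By~\eqref{eq:mhat}, the Fourier transform of $\widehat m_{x,h,n}-m$ is
\begin{equation}\label{eq:decomp}
K^*(h\nu)\,\{\widehat\psi_n(\nu)-m^*(\nu)\}+\{K^*(h\nu)-1\}\,m^*(\nu)\;.
\end{equation}
The second term is the bias of an ordinary kernel estimator. To handle the first, let
\[
\bar g_{n,\nu}(t)\eqdef\frac{\lambda}{n}\sum_{k=1}^n\rme^{\lambda X'_k-\rmi\nu Y'_k}\,\ind(X'_k\leq t)\;,
\]
a sample mean with expectation $g_\nu(t)$. Only the endpoint value and the integral of the series enter the estimator, which suggests the seminorm
\[
N(f)\eqdef|f(x)|+\int_0^x|f(t)|\,dt\leq(1+x)\sup_{[0,x]}|f|\;.
\]
All fluctuations will be expressed through
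\[
D_n(\nu)\eqdef\bigl|\lambda/\hl-1\bigr|+N(\bar g_{n,\nu}-g_\nu)\;.
\]
The first bound is deterministic.

\begin{propo}\label{prop:stab}
Assume \textup{(H1)--(H3)}. There are $\eta,B>0$, determined by $\lambda$ and $x$, such that, for all $n$ and $\nu$, the inequality $D_n(\nu)\leq\eta$ implies
\[
\widehat a_n(\nu)\neq0\qquad\text{and}\qquad|\widehat\psi_n(\nu)-m^*(\nu)|\leq B\,D_n(\nu)\;.
\]
\end{propo}
\begin{proof}
See Appendix~\ref{app:stab}.
\end{proof}

The second is a variance bound, together with the uniform convergence deduced from it.

\begin{propo}\label{prop:fluct}
Assume \textup{(H1)--(H2)} and let $\sigma\eqdef1+(1+x)\lambda\rme^{\lambda x}$.
\begin{enumerate}
\item[(i)] For all $n$ and $\nu$, $\E[D_n(\nu)^2]\leq\sigma^2/n$.
\item[(ii)] If $W_n\to\infty$ and $W_n/n\to0$, then $\E\bigl[\sup_{|\nu|\leq W_n}D_n(\nu)\bigr]\to0$.
\end{enumerate}
\end{propo}
\begin{proof}
See Appendix~\ref{app:fluct}.
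\end{proof}

\section{Discussion}
\label{sec:disc}

Uniformity in $\nu$ is needed only to keep the denominator away from zero, and for this purpose no rate is required. That is why a variance bound is enough. The estimator uses the frequencies $|\nu|\leq\rho/h_n$, so the conditions of Proposition~\ref{prop:fluct}(ii) are the familiar $h_n\to0$ and $nh_n\to\infty$. The constants are explicit and grow at most exponentially in $x$. We have treated a fixed $x$, as in the main theorem of \citet{mrst:2007}. For unbounded durations, where $x$ must grow with $n$, see their Corollary~5.1.

\appendix

\section{Proof of Proposition~\ref{prop:stab}}
\label{app:stab}

We drop $n$ and $\nu$ from the notation and write $r=\Res g$, $\widehat r=\Res\widehat g$ and $a=a_\nu(x)$. Suppose that $D\leq1/2$. Then $2\lambda/3\leq\hat\lambda\leq2\lambda$ and $|\hat\lambda-\lambda|\leq2\lambda D$. For $0\leq u\leq x$, the derivative of $\ell\mapsto\ell\rme^{\ell u}$ on $[0,2\lambda]$ is at most $(1+2\lambda x)\rme^{2\lambda x}$. Hence
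\[
N(\widehat g-g)\leq N(\bar g-g)+N(\widehat g-\bar g)\leq B_1D\;,\qquad
B_1\eqdef1+2\lambda(1+x)(1+2\lambda x)\rme^{2\lambda x}\;.
\]

Next, for $k\geq2$, and omitting factors with exponent zero,
\[
\widehat g^{\star k}-g^{\star k}=(\widehat g-g)\star\sum_{j=0}^{k-1}\widehat g^{\star j}\star g^{\star(k-1-j)}\;.
\]
Each of the $k$ terms of the sum has $k-1$ factors, to which~\eqref{eq:conv} applies with $b=2\lambda$. Summing over $k$, we get, for $t\leq x$,
\[
|\widehat r(t)-r(t)|\leq|\widehat g(t)-g(t)|+B_2\int_0^x|\widehat g-g|\;,\qquad
B_2\eqdef2\lambda\rme^{2\lambda x}\sum_{k\geq2}k\,\frac{(2\lambda x)^{k-2}}{(k-2)!}<\infty\;.
\]
By Theorem~\ref{theo:inv} and Proposition~\ref{prop:series}, $\widehat a-a=\int_0^x(\widehat r-r)$. Therefore
\begin{equation}\label{eq:lip}
|\widehat r(x)-r(x)|+|\widehat a-a|\leq N(\widehat r-r)\leq B_3D\;,\qquad B_3\eqdef\{1+(1+x)B_2\}B_1\;.
\end{equation}

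Let $\eta\eqdef\min\{1/2,\,\rme^{-\lambda x}/(2B_3)\}$. If $D\leq\eta$, then~\eqref{eq:target} and~\eqref{eq:lip} give $|\widehat a|\geq\rme^{-\lambda x}/2$, and so $|\hat\lambda\widehat a|\geq\lambda\rme^{-\lambda x}/3$. Since $\widehat\psi=\widehat r(x)/(\hat\lambda\widehat a)$ and $r(x)=\lambda m^*a$,
\[
\widehat\psi-m^*=\frac{\widehat r(x)-r(x)-\lambda m^*\,(\widehat a-a)}{\hat\lambda\,\widehat a}+\Bigl(\frac{\lambda}{\hat\lambda}-1\Bigr)m^*\;.
\]
By~\eqref{eq:lip} and $|m^*|\leq1$, the claim holds with $B\eqdef1+3(1+\lambda^{-1})\rme^{\lambda x}B_3$. \qed

\section{Proof of Theorem~\ref{theo:main}}
\label{app:main}

Let $W_n\eqdef\rho/h_n$ and $A_n\eqdef\{\sup_{|\nu|\leq W_n}D_n(\nu)\leq\eta\}$. Proposition~\ref{prop:fluct}(ii) shows that $\PP(A_n)\to1$.

By (H4), $|K^*|\leq1+C_K$ and $|1-K^*(h_n\nu)|\leq C_K|h_n\nu|^\beta$. On $A_n$, Proposition~\ref{prop:stab} shows that the estimator is well defined, and Plancherel's identity applied to~\eqref{eq:decomp} gives
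\[
\pi\,\|\widehat m_{x,h_n,n}-m\|_2^2\leq(1+C_K)^2B^2\int_{-W_n}^{W_n}D_n(\nu)^2\,d\nu+C_K^2C^2h_n^{2\beta}\;.
\]
By Proposition~\ref{prop:fluct}(i), the integral has mean at most $2\rho\sigma^2/(nh_n)$. Since $1/(nh_n)=h_n^{2\beta}=n^{-2\beta/(1+2\beta)}$, we obtain
\[
n^{2\beta/(1+2\beta)}\,\E\bigl[\ind_{A_n}\|\widehat m_{x,h_n,n}-m\|_2^2\bigr]\leq
C'\eqdef\frac{2\rho\,(1+C_K)^2B^2\sigma^2+C_K^2C^2}{\pi}\;.
\]
By Markov's inequality, the probability in the theorem is at most $C'M^{-2}+\PP(A_n^c)$. \qed

\section{Proof of Proposition~\ref{prop:fluct}}
\label{app:fluct}

\noindent\textbf{Proof of (i).}
The variable $\lambda/\hl=n^{-1}\sum_k\lambda Z_k$ has mean $1$ and variance $1/n$. For $t\leq x$, $\bar g_{n,\nu}(t)$ is an average of $n$ independent variables with mean $g_\nu(t)$ and modulus at most $\lambda\rme^{\lambda x}$. Thus $\E|\bar g_{n,\nu}(t)-g_\nu(t)|^2\leq(\lambda\rme^{\lambda x})^2/n$, and (i) follows from Minkowski's inequality.

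\medskip
\noindent\textbf{Proof of (ii).}
Fix $\delta>0$. If $|\nu-\nu'|\leq\delta$ and $y>0$, then $|\rme^{-\rmi\nu y}-\rme^{-\rmi\nu'y}|\leq\min(2,\delta y)$. The triangle inequality for $N$ then gives
\[
|D_n(\nu)-D_n(\nu')|\leq w_n(\delta)\eqdef\frac{\sigma}{n}\sum_{k=1}^n\min(2,\delta Y'_k)+\sigma\,\E[\min(2,\delta Y')]\;.
\]
Once $W_n\geq\delta$, each $\nu\in[-W_n,W_n]$ lies in a subinterval of length $\delta$. Averaging over $\nu'$ in that subinterval and using the Cauchy--Schwarz inequality, we find
\[
\sup_{|\nu|\leq W_n}D_n(\nu)\leq\Bigl(\frac1\delta\int_{-W_n}^{W_n}D_n(\nu')^2\,d\nu'\Bigr)^{1/2}+w_n(\delta)\;.
\]
By (i) and Jensen's inequality, the right-hand side has mean at most
\[
\sigma\Bigl(\frac{2W_n}{\delta n}\Bigr)^{1/2}+2\sigma\,\E[\min(2,\delta Y')]\;.
\]
The first term vanishes as $n\to\infty$. The second vanishes as $\delta\to0$, by dominated convergence. \qed

\section{Proof of Theorem~\ref{theo:inv}}
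\label{app:inv}

Fix $\nu$ and drop it from the notation. We compute in two ways the mean of
\[
\xi_t\eqdef\prod_{k:\,T_k\leq t}\rme^{-\rmi\nu Y_k}\,\ind(T_k+X_k\leq t)\;.
\]
Given their number, the unordered arrival times in $[0,t]$ are independent and uniform. Hence
\[
\E[\xi_t]=\sum_{j\geq0}\rme^{-\lambda t}\,\frac{\lambda^j}{j!}\Bigl(\int_0^t\varphi(t-u)\,du\Bigr)^j=\rme^{-\lambda t}a(t)\;.
\]

Now let $S=Z_1+X'_1$. We have $\xi_t=1$ for $t<Z_1$ and $\xi_t=0$ for $Z_1\leq t<S$. For $t\geq S$, we have $\xi_t=\rme^{-\rmi\nu Y'_1}\tilde\xi_{t-S}$, where $\tilde\xi$ is a copy of $\xi$ independent of the first cycle. Given $(X'_1,Y'_1)$, the variable $S$ has density $u\mapsto\lambda\rme^{-\lambda(u-X'_1)}\ind(X'_1\leq u)$. It follows that
\[
\rme^{-\lambda t}a(t)=\rme^{-\lambda t}+\int_0^t\rme^{-\lambda u}g(u)\;\rme^{-\lambda(t-u)}a(t-u)\,du\;,
\]
which is the renewal equation
\[
a=1+g\star a\;.
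\]
Iterating it gives $a=1+\sum_{j=1}^{k-1}g^{\star j}\star1+g^{\star k}\star a$, and the last term tends to zero as $k\to\infty$ by~\eqref{eq:conv}. This proves the first identity in~\eqref{eq:inv}. The functions $\varphi$ and $g$, and hence $\Res g$, are right-continuous. Taking right derivatives in the first identity therefore gives the second, at every $t\geq0$. \qed

\begin{thebibliography}{99}

\bibitem[Barb\u{a}lat(1959)]{barbalat:1959}
Barb\u{a}lat, I. (1959). Syst\`emes d'\'equations diff\'erentielles d'oscillations non lin\'eaires. \emph{Rev. Math. Pures Appl.} \textbf{4}, 267--270.

\bibitem[Bingham and Pitts(1999)]{bingham:pitts:1999}
Bingham, N.~H. and Pitts, S.~M. (1999). Non-parametric estimation for the M/G/$\infty$ queue. \emph{Ann. Inst. Statist. Math.} \textbf{51}, 71--97.

\bibitem[Cs\"org\H{o} and Totik(1983)]{csorgo:totik:1983}
Cs\"org\H{o}, S. and Totik, V. (1983). On how long interval is the empirical characteristic function uniformly consistent? \emph{Acta Sci. Math. (Szeged)} \textbf{45}, 141--149.

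\bibitem[Goldenshluger(2016)]{goldenshluger:2016}
Goldenshluger, A. (2016). Nonparametric estimation of the service time distribution in the M/G/$\infty$ queue. \emph{Adv. in Appl. Probab.} \textbf{48}, 1117--1138.

\bibitem[Goldenshluger(2018)]{goldenshluger:2018}
Goldenshluger, A. (2018). The M/G/$\infty$ estimation problem revisited. \emph{Bernoulli} \textbf{24}, 2531--2568.

\bibitem[Gr\"ubel and Pitts(1993)]{grubel:pitts:1993}
Gr\"ubel, R. and Pitts, S.~M. (1993). Nonparametric estimation in renewal theory I: the empirical renewal function. \emph{Ann. Statist.} \textbf{21}, 1431--1451.

\bibitem[Hall and Park(2004)]{hall:park:2004}
Hall, P. and Park, J. (2004). Nonparametric inference about service time distribution from indirect measurements. \emph{J. R. Stat. Soc. Ser. B} \textbf{66}, 861--875.

\bibitem[Moulines et~al.(2007)]{mrst:2007}
Moulines, E., Roueff, F., Souloumiac, A. and Trigano, T. (2007). Nonparametric inference of photon energy distribution from indirect measurement. \emph{Bernoulli} \textbf{13}, 365--388. arXiv:math/0512601.

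\bibitem[Tak\'acs(1962)]{takacs:1962}
Tak\'acs, L. (1962). \emph{Introduction to the Theory of Queues}. Oxford University Press, New York.

\bibitem[Trigano et~al.(2015)]{trigano:2015}
Trigano, T., Barat, E., Dautremer, T. and Montagu, T. (2015). Fast digital filtering of spectrometric data for pile-up correction. \emph{IEEE Signal Process. Lett.} \textbf{22}, 973--977.

\end{thebibliography}

\end{document}
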